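\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\F{{\mathcal F}}\def\G{{\mathcal G}}\def\C{{\mathcal C}}
\def\K{{\mathcal K}}\def\ZZ{{\mathcal Z}}\def\X{{\mathfrak X}}
\def\D{{\mathbf D}}\def\HH{{\mathbf H}}\def\z{{\mathbf z}}
\def\a{{\mathbf a}}\def\dd{{\mathsf d}}\def\1{{\bf 1}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Diffusions annihilating through a membrane:\\ optimal normal approximation and fluctuation limits\\ at every interaction range}
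\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Chen--Fan system of two species of reflected diffusions, $N$ of each, which annihilate in pairs within distance $\delta_N$ of an interface. On every bounded time interval we prove a Berry--Esseen bound of the optimal order $N^{-1/2}$ for the fluctuation field, and a functional bound of the same order, both uniformly in $\delta_N$. We then find the fluctuation limits for every sequence $\delta_N\to0$, in the Sobolev space of any order $-\alpha<-d/2$. They are generalized Ornstein--Uhlenbeck processes whose boundary coefficient is determined by a two-particle problem. In the critical window $N\delta_N^{d-1}\asymp1$ (or $N\asymp\log(1/\delta_N)$ if $d=1$) this coefficient is renormalized, and we compute it. The proofs compare the system with the systems obtained by deleting one or two particles.
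\end{abstract}

\tableofcontents

\section{Introduction}

Chen and Fan \cite{CF17,CF16} introduced the following model of charge transport in a solar cell. Two bounded Lipschitz domains $D_+,D_-\subset\R^d$ meet along an interface $I$. Each initially contains $N$ particles, which move as independent reflected diffusions. A positive and a negative particle lying within distance about $\delta_N$ of the same point of $I$ annihilate at a rate of order $(N\delta_N^{d+1})^{-1}$. If $\liminf N\delta_N^d>0$, the empirical measures converge to the solution of two heat equations coupled through a nonlinear boundary condition \cite{CF17}.

The closest earlier result to ours is \cite[Theorem 5.1]{CF16}. It states that the fluctuation field $\ZZ^N$ converges to a generalized Ornstein--Uhlenbeck process, provided that $\liminf N\delta_N^{2d}>0$, that the time interval is short, and that the state space is $\HH_{-\alpha}$ with $\alpha>d+2$. It gives no rate. Its proof expands the correlation functions in the manner of Dittrich \cite{Di}; see \cite{Fan} for an exposition, and \cite{CF15} for a related one-species model.

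This paper has two main results, both valid on arbitrary bounded time intervals and in every dimension. The first is quantitative and requires nothing of $\delta_N$. Every linear statistic of $\ZZ^N$, involving any number of times and bounded Borel test functions, satisfies a Berry--Esseen bound of order $N^{-1/2}$. A bound of the same order holds for smooth functionals of the field (Theorem \ref{T:rate}).

The second result describes the limit for all $\delta_N\to0$ and all $\alpha>d/2$ (Theorems \ref{T:limit} and \ref{T:kappa}). The relevant parameter is
\begin{equation}\label{gamma}
\gamma_N=N\delta_N^{d-1}\quad(d\ge2),\qquad \gamma_N=N/\log(1/\delta_N)\quad(d=1).
\end{equation}
If $\gamma_N\to\infty$, the limit is the process found by Chen and Fan. If $\gamma_N\to0$, it is the limit for independent particles. If $\gamma_N\to\gamma\in(0,\infty)$, a pair that meets has a non-vanishing chance of annihilating, and the system is no longer of mean-field type. The limit is still of Ornstein--Uhlenbeck type, but a smaller boundary coefficient replaces the original one in both the drift and the noise. The Berry--Esseen order, the range of $\alpha$ and the threshold $\gamma_N\to\infty$ are all sharp (Corollary \ref{C:sharp}).

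We view the dynamics as a greedy matching on a sparse random graph whose vertices are the particle paths. Several ingredients are borrowed. A single discrepancy between two annihilating systems is tracked as a tracer in \cite{CRS}, and time-monotone paths are a standard way to control influence in greedy algorithms \cite{PS}. Our use of Stein's method follows Chatterjee \cite{Cha} and Chen and R\"ollin \cite{CR}; smooth functionals of paths were first treated in this way by Barbour \cite{Ba}. Cao \cite{Cao} and Sturm and Wemheuer \cite{SW} apply Chatterjee's method to Erd\H os--R\'enyi and rank-one graphs. Our graph is of neither kind, since some pairs of paths may be joined with probability of order one. Quantitative central limit theorems for smooth mean-field interactions are proved in \cite{Du,BS}.

For Brownian particles reacting in the bulk, laws of large numbers in the critical scaling are due to Lang and Nguyen \cite{LN}, Sznitman \cite{Sz}, and Hammond and Rezakhanlou \cite{HR1,HR2}. The idea that the macroscopic rate comes from a two-body problem is theirs. Equilibrium fluctuations in that scaling are obtained in \cite{RR} for a planar model.

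As in \cite{CF16}, there are no harvest sites and the initial positions are independent. Our constants depend on the time horizon. The Gaussian law in Theorem \ref{T:rate} has the covariance of $\ZZ^N$ itself, and we claim no rate for the convergence of that covariance.

\section{Notations}

\begin{tabular}{ll}
$\D$ & disjoint union of $\overline D_+$ and $\overline D_-$; it contains two copies of $I$\\
$\phi=(\phi_+,\phi_-)$ & a function on $\D$\\
$\phi^*$ & the function on the two copies of $I$ given by $\phi^*_\pm=\phi_\mp$\\
$m$, $\<\phi,\psi\>$ & the measure $\rho_\pm(x)dx$ on $\overline D_\pm$, and $\int\phi\psi\,dm$\\
$\sigma$ & $(d-1)$-dimensional Hausdorff measure on $I$\\
$\mathfrak I$ & the diagonal $\{(z,z):z\in I\}\subset\R^{2d}$\\
$I^\delta$ & $\{(x,y)\in D_+\times D_-:\dist((x,y),\mathfrak I)<\delta\}$\\
$c_{d+1}$ & volume of the unit ball of $\R^{d+1}$\\
$\1_x$ & Dirac mass at $x$\\
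$\|\cdot\|$, $\|\cdot\|_p$ & uniform norm and $L^p$ norm
\end{tabular}

\medskip
The horizon $T>0$ is arbitrary and fixed. Constants $C$ never depend on $N$ or $\delta_N$, and we often write $\delta,\ell$ for $\delta_N,\ell_N$. A sequence of random variables indexed by $N$ is \emph{moderate} if it is bounded in $L^p$ for every $p<\infty$. It is \emph{negligible} if it tends to $0$ in every such $L^p$. A moderate sequence tending to $0$ in probability is negligible, and so is the product of a moderate and a negligible sequence.

\section{Model description and assumptions}

The first two assumptions below hold throughout.

\begin{assumption}[Geometry and initial data]\label{A:geo}
$D_\pm$ are disjoint bounded Lipschitz domains and $I=\partial D_+\cap\partial D_-\ne\emptyset$. The functions $\rho_\pm\in W^{1,2}(D_\pm)\cap C(\overline D_\pm)$ are strictly positive. The matrices $\a_\pm$ are symmetric, bounded and uniformly elliptic, with entries in $W^{1,2}(D_\pm)$. There are $N$ particles on each side. Their initial positions are independent, with laws $u_0^\pm\,dm$, where $u_0=(u_0^+,u_0^-)\in C(\D)$.
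\end{assumption}

The particles move independently according to the reflected diffusion on $\D$ associated with the Dirichlet form $\mathcal E(\phi,\psi)=\frac12\int\a\nabla\phi\cdot\nabla\psi\,dm$ on $W^{1,2}(D_+)\oplus W^{1,2}(D_-)$. We write $P_t$ for its semigroup and $p(t,x,y)$ for its transition density with respect to $m$, which vanishes if $x$ and $y$ are on opposite sides. Each pair of living particles at $(x,y)\in D_+\times D_-$ is removed at rate $\ell_N(x,y)/N$. We extend $\ell_N$ symmetrically to $\D\times\D$, with value $0$ on pairs from the same side.

\begin{assumption}[Size of the potential]\label{A:size}
$\delta_N\in(0,1]$, and $\ell_N$ is a Borel function with $0\le\ell_N\le C_0\,\delta_N^{-d-1}\1_{I^{\delta_N}}$ on $\overline D_+\times\overline D_-$.
\end{assumption}

The potentials of \cite{CF16} also satisfy the next assumption, which is needed only to compute the boundary coefficient.

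\begin{assumption}[Shape of the potential]\label{A:shape}
$\delta_N\to0$, and there is a continuous $\widehat\lambda\ge0$ on $\overline D_+\times\overline D_-$ such that $\ell_N-\widehat\lambda\,c_{d+1}^{-1}\delta_N^{-d-1}\1_{I^{\delta_N}}\to0$ in $L^2(D_+\times D_-)$. We put $\lambda(z)=\widehat\lambda(z,z)$.
\end{assumption}

Let $\mathbf X=(X,Y)$ be a pair of independent diffusions on opposite sides, and let $\mathbf e$ be an independent exponential time of mean one. The probability that an isolated pair survives until $\mathbf e$ is
\[
w_N(x,y)=\E_{x,y}\exp\Big(-\frac1N\int_0^{\mathbf e}\ell_N(\mathbf X_s)\,ds\Big).
\]
Let $\nu_N$ be the measure $\ell_Nw_N\,m\otimes m$ on $\overline D_+\times\overline D_-$.

\begin{definition}
A bounded Borel function $\kappa\ge0$ on $I$ is the \emph{effective coefficient} of $(\ell_N)$ if $\delta_N\to0$ and $\int\psi\,d\nu_N\to\int_I\psi(z,z)\kappa(z)\,\sigma(dz)$ for every continuous $\psi$.
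\end{definition}

Given $\kappa$, let $\Sigma$ be the measure on $\D$ equal to $\kappa\sigma$ on each copy of $I$. The hydrodynamic equation with coefficient $\kappa$ is
\begin{equation}\label{hydro}
u(t,x)=P_tu_0(x)-\int_0^t\!\!\int p(t-s,x,z)\,(uu^*)(s,z)\,\Sigma(dz)\,ds.
\end{equation}
Thus each species loses mass through $I$ with flux $\kappa u_+u_-$.

\section{Fluctuation process}

Let $\X^N_t$ be $N^{-1}$ times the sum of the Dirac masses at the living particles. The fluctuation process is
\[
\ZZ^N_t(\phi)=\sqrt N\big(\X^N_t(\phi)-\E\X^N_t(\phi)\big).
\]
Let $(\varphi_k)$ be an orthonormal basis of $L^2(\D,m)$ consisting of continuous eigenfunctions, $P_t\varphi_k=e^{-\lambda_kt}\varphi_k$. As in \cite{CF15,CF16}, $\HH_{-\alpha}$ is the Hilbert space with norm
\[
|f|^2_{-\alpha}=\sum_k(1+\lambda_k)^{-\alpha}f(\varphi_k)^2 .
\]
By \eqref{dirac} below, $\ZZ^N$ has c\`adl\`ag paths in $\HH_{-\alpha}$ for every $\alpha>d/2$.

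\section{Main results and key ideas}

\subsection{Main results}

\begin{thm}[Normal approximation, uniformly in $\delta_N$]\label{T:rate}
Let $T>0$ and $\alpha>d/2$. There is a constant $C$, depending only on $T,\alpha,C_0$ and the data of Assumption \ref{A:geo}, such that the following hold for all $N,n\ge1$ and $t_1,\dots,t_n\in[0,T]$.
\begin{enumerate}
\item[(i)] Equip $(\HH_{-\alpha})^n$ with the norm $\max_k|f_k|_{-\alpha}$. Let $W=(\ZZ^N_{t_1},\dots,\ZZ^N_{t_n})$, and let $G$ be centered Gaussian with the same covariance. If $\Phi$ is a $C^3$ function on $(\HH_{-\alpha})^n$ whose third derivative has norm at most one everywhere, then
\[
|\E\Phi(W)-\E\Phi(G)|\le C N^{-1/2}.
\]
\item[(ii)] Let $\phi_1,\dots,\phi_n$ be bounded Borel functions and $b=\sum_k\|\phi_k\|$. If $\sum_k\ZZ^N_{t_k}(\phi_k)$ has variance $s^2>0$, and $\mathcal N$ is standard normal, then
\[
\sup_{x\in\R}\Big|\P\Big(\sum_k\ZZ^N_{t_k}(\phi_k)\le sx\Big)-\P(\mathcal N\le x)\Big|\le\frac{C\,b^3}{s^3\sqrt N}.
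\]
\end{enumerate}
\end{thm}

We next describe the limit. For $\phi\in C(\D)$ and $s\le t$, let $Q_{s,t}\phi=v(s)$, where $v$ solves the backward linearized equation
\begin{equation}\label{back}
v(s,x)=P_{t-s}\phi(x)-\int_s^t\!\!\int p(r-s,x,z)\,\big((v+v^*)u^*\big)(r,z)\,\Sigma(dz)\,dr.
\end{equation}
Let $g\mapsto\int dM_s(g_s)$ be the centered Gaussian linear functional on $L^2([0,T];W^{1,2})$ with variance $\int_0^T\mathcal Q_s(g_s)ds$, where
\[
\mathcal Q_s(\phi)=\<u(s),\a\nabla\phi\cdot\nabla\phi\>+\int_I\kappa\,u_+(s)u_-(s)\,(\phi_++\phi_-)^2\,d\sigma .
\]
Let $\ZZ_0$ be an independent centered Gaussian field with $\Var\ZZ_0(\phi)=\<u_0,\phi^2\>-\sum_\pm\<u_0^\pm,\phi_\pm\>^2$. Define
\begin{equation}\label{OU}
\ZZ^\kappa_t(\phi)=\ZZ_0(Q_{0,t}\phi)+\int_0^tdM_s(Q_{s,t}\phi).
\end{equation}
This is the process written $\mathbf U_{(t,0)}\ZZ_0+\int_0^t\mathbf U_{(t,s)}dM_s$ in \cite{CF16}, with boundary coefficient $\kappa$.

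\begin{thm}[Fluctuation limit]\label{T:limit}
Suppose that $\delta_N\to0$. Every subsequence of $(\ell_N)$ has a further subsequence with an effective coefficient. Along any subsequence with effective coefficient $\kappa$, for every $T>0$ and $\alpha>d/2$,
\[
\ZZ^N\longrightarrow\ZZ^\kappa\quad\text{in law in }D([0,T],\HH_{-\alpha}),
\]
and the limit has continuous paths.
\end{thm}

Under Assumption \ref{A:shape} we can compute $\kappa$. Put $\kappa_0=2^{(d-5)/2}\lambda\rho_+\rho_-$, $\Theta_0=0$ and $\Theta_\infty=1$. For $0<\gamma<\infty$ and $d=1$, put
\[
\Theta_\gamma=\Big(1+\frac{\lambda}{\pi\gamma\sqrt{\a_+\a_-}}\Big)^{-1}\qquad\text{at the single point of }I.
\]
Let $0<\gamma<\infty$ and $d\ge2$. At $\sigma$-a.e.\ $z\in I$ the domains have complementary tangent half-spaces $H_\pm$, bounded by a linear hyperplane $\mathsf T$, and $\a_\pm$ have traces $\a_\pm(z)$. Let $\mathcal O$ be the set of points of $H_+\times H_-$ at distance less than one from $\{(e,e):e\in\mathsf T\}$. Let $\mathbf B$ be a pair of independent Brownian motions in $H_\pm$ with covariances $\a_\pm(z)$ and conormal reflection, and set
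\begin{equation}\label{cell}
w^z(x,y)=\E_{x,y}\exp\Big(-\frac{\lambda(z)}{c_{d+1}\gamma}\int_0^\infty\1_{\mathcal O}(\mathbf B_s)\,ds\Big).
\end{equation}
Both $w^z$ and $\mathcal O$ are invariant under the translations by $(e,e)$, $e\in\mathsf T$. We define $\Theta_\gamma(z)$ as the average of $w^z$ over a cross-section of the cylinder $\mathcal O$.

\begin{thm}[The effective coefficient]\label{T:kappa}
Suppose that Assumption \ref{A:shape} holds and that $\gamma_N\to\gamma\in[0,\infty]$, with $\gamma_N$ as in \eqref{gamma}. Then $(\ell_N)$ has effective coefficient $\kappa=\Theta_\gamma\kappa_0$. If $d\ge2$, $0<\gamma<\infty$, $\lambda(z)>0$ and $\a_\pm$ are identity matrices, then in terms of modified Bessel functions
\begin{equation}\label{bessel}
\Theta_\gamma(z)=\frac{(d^2-1)\,\mathsf I_{(d+1)/2}(b)}{b^2\,\mathsf I_{(d-3)/2}(b)},\qquad b^2=\frac{2\lambda(z)}{c_{d+1}\gamma}.
\end{equation}
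\end{thm}

\begin{remark}
The measure $\kappa_0\sigma$ is the weak limit of $\ell_N\,m\otimes m$, and its density is written $\lambda\rho_+\rho_-$ in \cite{CF16}. The additional factor is the Jacobian $2^{(d-1)/2}$ of $z\mapsto(z,z)$, times the fraction $1/4$ of the tube around $\mathfrak I$ that lies in $D_+\times D_-$. It only changes the normalization of $\lambda$.
\end{remark}

\begin{cor}[Sharpness]\label{C:sharp}
\begin{enumerate}
\item[(i)] If $\alpha\le d/2$, then $\ZZ_0\notin\HH_{-\alpha}$ almost surely.
\item[(ii)] Suppose that $(\ell_N)$ has an effective coefficient with $\int\kappa\,d\sigma>0$, and let $t>0$. The variance of $\ZZ^N_t(1,0)$ has a positive limit, and its Kolmogorov distance from every normal law is at least $cN^{-1/2}$ for some $c>0$.
\item[(iii)] Suppose that Assumption \ref{A:shape} holds and $\int_I\lambda u_0^+u_0^-d\sigma>0$. Then $\ZZ^N$ converges to $\ZZ^{\kappa_0}$ if and only if $\gamma_N\to\infty$.
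\end{enumerate}
\end{cor}

\subsection{Idea of proof}

Attach to each pair of particles a clock that runs at its annihilation rate. Deleting one particle changes the configuration by exactly one particle at all times, and this discrepancy moves only along clocks that ring in increasing order. The set of particles it can reach has bounded moments, whatever $\delta_N$ and $T$ are.

To find the covariance we replace the Boltzmann--Gibbs principle by a different decomposition. Up to a constant and a small error, a linear statistic is a sum $\sum_iD_i$ in which $D_i$ has mean zero given the system without particle $i$. To leading order, $D_i$ and $D_j$ are correlated only through the event that $i$ and $j$ annihilate each other.

\medskip\noindent\textbf{Outline of proof.}
\begin{enumerate}
\item[] Step 1. Bound the range of influence of a particle (Section \ref{S:graph}).
\item[] Step 2. Deduce Theorem \ref{T:rate} by Stein's method (Section \ref{S:stein}).
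\item[] Step 3. Describe how the system acts on one additional particle (Section \ref{S:cavity}).
\item[] Step 4. Compute the limiting covariance (Section \ref{S:cov}).
\item[] Step 5. Prove tightness and Theorem \ref{T:limit} (Section \ref{S:tight}).
\item[] Step 6. Solve the two-particle problem (Section \ref{S:kappa}).
\end{enumerate}

\section{Proofs}

\subsection{Preliminaries}

\subsubsection{Transition densities}

We use the following known estimates \cite{BH,GSC}; see also \cite[Section 6.1.1]{CF16}. The density $p$ is symmetric, jointly continuous, and bounded on $\{t\ge\eta\}$ for each $\eta>0$. There are $c,\vartheta>0$ such that, for $t\le T\vee1$ and $x,x',y$ on the same side,
\begin{equation}\label{hk}
\frac{e^{-c|x-y|^2/t}}{c\,t^{d/2}}\le p(t,x,y)\le\frac{c\,e^{-|x-y|^2/(ct)}}{t^{d/2}},\qquad
|p(t,x,y)-p(t,x',y)|\le\frac c{t^{d/2}}\Big(\frac{|x-x'|}{\sqrt t}\Big)^{\vartheta}.
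\end{equation}
The function $\bar\ell(x)=\int\ell(x,y)m(dy)$ is at most $C\delta^{-1}\1\{\dist(x,I)<\delta\}$. Hence $\bar\ell m$, like $\sigma$, gives mass at most $Cr^{d-1}$ to every ball of radius $r$. It follows that, for $t\le T$,
\begin{equation}\label{kato}
\int\bar\ell\,dm\le C,\qquad \|P_t\bar\ell\|\le Ct^{-1/2},\qquad\int_Ip(t,x,z)\sigma(dz)\le Ct^{-1/2}.
\end{equation}

Let $\mu_\pm$ be the law on $C([0,T],\D)$ of the diffusion started from $u_0^\pm m$, and let $\mu=\mu_++\mu_-$. Its time marginals are at most $\|u_0\|m$. For a path $\omega$ and an interval $J\subset[0,T]$ put $\Lambda(J)=\int_J\bar\ell(\omega_s)ds$ and $\Lambda=\Lambda([0,T])$. The Markov property with \eqref{kato}, and Kolmogorov's criterion with \eqref{hk}, give
\begin{equation}\label{mom}
\|\Lambda(J)\|_p+\|\osc_J\omega\|_p\le C_p|J|^{1/2}\qquad\text{under }\mu .
\end{equation}

The inner product of $\1_x$ and $\1_y$ in $\HH_{-\alpha}$ is $\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-t}p(t,x,y)dt$. So for $\alpha>d/2$ there is $\theta\in(0,1/2]$ such that, for $x,y$ on the same side,
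\begin{equation}\label{dirac}
|\1_x|_{-\alpha}\le C,\qquad|\1_x-\1_y|_{-\alpha}\le C|x-y|^\theta .
\end{equation}

\subsubsection{The coupled equations}

Fix a bounded $\kappa\ge0$, and let $L$ be the positive continuous additive functional with Revuz measure $\Sigma$ \cite{FOT}. By \eqref{kato} it is defined for every starting point, $L_T$ has all moments, and
\[
\E_x\int_0^t\psi(s,X_s)dL_s=\int_0^t\!\!\int p(s,x,z)\psi(s,z)\Sigma(dz)ds .
\]
Equations \eqref{hydro} and \eqref{back} are Volterra equations whose kernels are $O(t^{-1/2})$ in the uniform norm. If $u^*$ in \eqref{hydro} is replaced by a given bounded $b\ge0$, the resulting linear equation is solved by its Neumann series. Expand the exponential in iterated integrals and use the symmetry of $p$. Term by term, the series is then the density at time $t$ of $\exp(-\int_0^tb\,dL)\,\mu$, and it also equals $\E_x[u_0(X_t)\exp(-\int_0^tb(t-s,X_s)dL_s)]$. In particular it lies in $[0,\|u_0\|]$.

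Picard iteration in $b$ now gives a unique bounded solution $u$ of \eqref{hydro}. It is continuous, and positive for $t>0$. Put
\[
A_t(\omega)=\int_0^tu^*(s,\omega_s)dL_s,\qquad S_t=e^{-A_t}.
\]
The same expansion gives, for bounded $\phi$ and $\psi$,
\begin{equation}\label{FK}
\int S_t\,\phi(\omega_t)\,d\mu=\<u(t),\phi\>,\qquad\int\!\!\int_0^TS_s\,\psi(s,\omega_s)\,dL_s\,d\mu=\int_0^T\!\!\int u\psi\,d\Sigma\,ds .
\end{equation}
The linear equation \eqref{back} likewise has a unique bounded solution, which is continuous.

By the trace theorem, the boundary terms of both equations are bounded in the dual of $W^{1,2}$. So $u$ and $v$ belong to $L^2(dt;W^{1,2})$ and have time derivatives in the dual space \cite{LM}, given by
\begin{equation}\label{weak}
\<\partial_su,\psi\>=-\mathcal E(u,\psi)-\int uu^*\psi\,d\Sigma,\qquad\<\partial_sv,\psi\>=\mathcal E(v,\psi)+\int(v+v^*)u^*\psi\,d\Sigma .
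\end{equation}
In particular \eqref{OU} is well defined.

\subsection{The ring graph}\label{S:graph}

Number the particles $1,\dots,2N$. Let $X^i$ be their independent paths, which continue after death, and let $e_{ij}=e_{ji}$ be independent exponential variables of mean one. The pair $\{i,j\}$ \emph{rings} at
\[
\tau_{ij}=\inf\Big\{t\le T:\frac1N\int_0^t\ell(X^i_s,X^j_s)ds>e_{ij}\Big\},\qquad\inf\emptyset=\infty .
\]
Given the paths, these times are independent, with distribution functions $\pi_t(X^i,X^j)$, where
\[
\pi_t(\omega,\omega')=1-\exp\Big(-\frac1N\int_0^t\ell(\omega_s,\omega'_s)ds\Big),\qquad\pi=\pi_T .
\]
The finite ones are a.s.\ distinct. Go through them in increasing order, and remove a pair when it rings if both members are still alive. By lack of memory, this constructs the annihilating system on $[0,T]$. Let $\zeta_i\in(0,T]\cup\{\infty\}$ be the death time of $i$.

For a set $A$ of particles, let $\zeta^A$ be the family of death times when $A$ is deleted at the outset, with $\zeta^A_i=0$ for $i\in A$. Let $\F^A$ be generated by the paths and exponential variables that do not involve $A$. We abbreviate $\zeta^{\{k\}}$ to $\zeta^k$, $\zeta^{\{j,k\}}$ to $\zeta^{jk}$, and so on.

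The \emph{ring graph} joins $i$ and $j$ if $\tau_{ij}\le T$. A path in it is \emph{monotone} if the ring times along it are increasing or are decreasing. Let $\C_r(k)$ be the set of particles reachable from $k$ by at most $r$ successive monotone paths, including $k$ itself. This relation is symmetric. Put $\C(k)=\C_1(k)$ and $K_j=|\C_2(j)|$. If $j\in\C(k)$, then $\C(k)\subset\C_2(j)$. H\"older's inequality therefore gives, for $y_j\ge0$ and $p\ge1$,
\begin{equation}\label{transport}
\sum_k\Big(\sum_{j\in\C(k)}y_j\Big)^p\le\sum_j(K_jy_j)^p .
\end{equation}

\begin{lem}\label{L:disc}
Let $k\notin A$. At each time, the sets of living particles of $\zeta^A$ and $\zeta^{A\cup\{k\}}$ differ by exactly one particle. This discrepancy is $k$ until time $\zeta^A_k$, and it can change from $i$ to $j$ only at time $\tau_{ij}$. In particular $\zeta^A_j=\zeta_j^{A\cup\{k\}}$ for $j\notin\C(k)$.
\end{lem}

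\begin{proof}
Use induction over the rings. A ring not involving the discrepancy has the same effect in both systems. Suppose the discrepancy $i$ rings with $j$. If $j$ is dead, nothing happens. Otherwise $i$ and $j$ die in the system containing $i$, and $j$ becomes the discrepancy.
\end{proof}

\begin{lem}\label{L:tree}
Fix a tree with $n$ edges on distinct particles. On $[0,T]^n$, the joint density of its ring times is at most $C^{n+1}N^{-n}\prod_vg_v$. Here $g_v=\prod_l(s_{l+1}-s_l)^{-1/2}$, where $s_1<s_2<\cdots$ are the times of the edges at the vertex $v$.
\end{lem}

\begin{proof}
The density is at most $N^{-n}\E\prod_{\{i,j\}}\ell(X^i_{t_{ij}},X^j_{t_{ij}})$. At the cost of $\|u_0\|^{n+1}$, start all paths from the reversible measure $m$. Root the tree. Let $v$ be a vertex other than the root, whose edge to its parent has time $t$. Let $M_v$ be the supremum over $x$ of the conditional expectation, given $X^v_t=x$, of the product over all edges below $v$. Integrating out the children $c$ of $v$ gives
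\[
M_v\le\prod_cM_c\cdot\sup_x\E\Big[\prod_c\bar\ell(X^v_{t_{vc}})\,\Big|\,X^v_t=x\Big]\le g_v\prod_c(CM_c).
\]
The last step uses \eqref{kato} and the Markov property, forward and backward from $t$. At the root the same computation applies, with $\int\bar\ell\,dm\le C$ for one of the factors.
\end{proof}

\begin{lem}\label{L:cluster}
For all $r$ and $p$, we have $\E|\C_r(k)|^p\le C$, uniformly in $N$ and $\delta_N$.
\end{lem}

\begin{proof}
Let $p$ be an integer and $M=pr$. Any $p$ elements of $\C_r(k)$ are reached from $k$ by $M$ monotone paths, some possibly empty. Take these paths in order, and keep only the part of each after its last visit to the part already kept. We obtain a tree containing the $p$ elements, built from $k$ by successively attaching $M$ monotone paths at one endpoint. Let their lengths be $n_1,\dots,n_M$, with sum $n$. There are at most $2^M(n+1)^{M+p}N^n$ choices of directions, attachment points, marked elements and labels.

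Suppose a path with times $s_1,\dots,s_l$ is attached at $v$. If $v$ already has edges, then $g_v$ is multiplied by at most $\sqrt2\,\dist(s_1,\{\text{previous times at }v\})^{-1/2}$. Indeed, when a gap is split, one of the two pieces is at least half of it. There are at most $2M$ previous times at $v$, so this factor has a bounded integral in $s_1$. The new vertices contribute $\prod_a|s_{a+1}-s_a|^{-1/2}$. The integral of this over monotone $(s_2,\dots,s_l)$ is at most $C^l/\Gamma(\frac{l+1}2)$. Integrating the paths in reverse order in Lemma \ref{L:tree}, we get
\[
\E|\C_r(k)|^p\le\sum_{n_1,\dots,n_M\ge0}(n+1)^{M+p}\,C^{n+1}\prod_{a=1}^M\Gamma\Big(\frac{n_a+1}2\Big)^{-1}<\infty.\qedhere
\]
\end{proof}

Let $\G_k$ be generated by $X^i$ and $e_{ij}$ for $i,j\le k$, and put $\dd_kF=\E[F|\G_k]-\E[F|\G_{k-1}]$. Throughout, $F^k$ denotes an $\F^k$-measurable variable, normally the value of $F$ after deleting $k$. By independence,
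\begin{equation}\label{dk}
F-\E F=\sum_k\dd_kF,\qquad\dd_kF=\dd_k(F-F^k),\qquad\E[\dd_kF\,|\,\F^k]=0 .
\end{equation}
We recall two martingale inequalities \cite{Bu1,Bu2}. For $p\ge1$, $y_k\ge0$ and any filtration,
\begin{equation}\label{dual}
\Big\|\sum_k\E[y_k|\G_k]\Big\|_p\le p\Big\|\sum_ky_k\Big\|_p .
\end{equation}
For $p\ge2$, the $L^p$ norm of a centered Hilbert-valued martingale is at most $C_p$ times that of its square function. Combining these with \eqref{dk} gives, for Hilbert-valued $F$ and $p\ge2$, the Efron--Stein type inequality
\begin{equation}\label{ES}
\|F-\E F\|_p\le C_p\Big\|\Big(\sum_k|F-F^k|^2\Big)^{1/2}\Big\|_p .
\end{equation}

\subsection{Normal approximation}\label{S:stein}

\begin{proof}[Proof of Theorem \ref{T:rate}]
In (i) let $W$ be as stated, and in (ii) let $W=s^{-1}\sum_k\ZZ^N_{t_k}(\phi_k)$. In both cases $W$ is a constant plus a sum $\sum_if(X^i,\zeta_i)$ with $f(\cdot,0)=0$. Define $W^k$ and $W^{kl}$ by substituting $\zeta^k$ and $\zeta^{kl}$ for $\zeta$, keeping the constant. Write $\Delta_kW=W-W^k$.

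By Lemma \ref{L:disc} and \eqref{dirac}, deleting one particle from any subsystem changes $W$ by at most $\beta$. Here $\beta=CN^{-1/2}$ in (i) and $\beta=b/(s\sqrt N)$ in (ii). Hence $|\dd_kW|\le2\beta$. It suffices to bound both errors by $CN\beta^3$.

\medskip\noindent\textbf{Step 1: Second differences.}
For $k\ne l$, the $i$th term of $\Delta_k\Delta_lW=W-W^k-W^l+W^{kl}$ vanishes unless $i\in\C(k)\cap\C(l)$, by Lemma \ref{L:disc}. Therefore $|\Delta_k\Delta_lW|\le2\beta\,\1\{k\in\C_2(l)\}$. Set
\[
\Gamma=\sum_k\dd_kW\otimes\Delta_kW,\qquad\Gamma^l=\sum_{k\ne l}\dd_kW^l\otimes(W^l-W^{kl}).
\]
We measure tensors in the projective norm, which is dual to the norm on bilinear forms. By \eqref{dk}, $\E\Gamma=\E[W\otimes W]$. The variable $\Gamma^l$ is $\F^l$-measurable, and
\[
\Gamma-\Gamma^l=\dd_lW\otimes\Delta_lW+\sum_{k\ne l}\big(\dd_k(\Delta_k\Delta_lW)\otimes\Delta_kW+\dd_kW^l\otimes\Delta_k\Delta_lW\big).
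\]
So \eqref{dual} and Lemma \ref{L:cluster} give
\begin{equation}\label{Gam}
\|\Gamma-\Gamma^l\|_2\le C\beta^2\big(1+\|K_l\|_2\big)\le C\beta^2 .
\end{equation}

\noindent\textbf{Step 2: Proof of (i).}
Take $G$ independent of the system. Put $U=\sqrt r\,W+\sqrt{1-r}\,G$, and define $U^k$ with $W^k$ in place of $W$. By \eqref{dk} and Gaussian integration by parts,
\[
\frac d{dr}\E\Phi(U)=\frac1{2\sqrt r}\sum_k\E\big(\Phi'(U)-\Phi'(U^k)\big)[\dd_kW]-\frac12\E\Phi''(U)[\E\Gamma].
\]
By Taylor's formula, this is $\frac12\E\Phi''(U)[\Gamma-\E\Gamma]+O(N\beta^3)$. Applying \eqref{dk} again, and then \eqref{Gam},
\[
\big|\E\Phi''(U)[\Gamma-\E\Gamma]\big|=\Big|\sum_l\E\big(\Phi''(U)-\Phi''(U^l)\big)[\dd_l(\Gamma-\Gamma^l)]\Big|\le CN\beta^3 .
\]
Integrate over $r\in(0,1)$.

\medskip\noindent\textbf{Step 3: Proof of (ii).}
We use the recursive argument for bounded couplings (cf.\ \cite{CR}). Here $1=\E\Gamma\le4N\beta^2$. Hence \eqref{ES} and \eqref{Gam} give $\E|\Gamma-1|\le C\sqrt N\beta^2\le CN\beta^3$.

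Let $\mathsf k$ be the Kolmogorov distance to be bounded, and put $\epsilon=16N\beta^3\ge4\beta$. Let $h$ equal $1$ on $(-\infty,x]$, equal $0$ on $[x+\epsilon,\infty)$, and be linear in between. The bounded solution of Stein's equation $g'(w)-wg(w)=h(w)-\E h(\mathcal N)$ satisfies $\|g\|,\|g'\|\le2$. So, for $|y|\le\beta$,
\[
|g'(w+y)-g'(w)|\le2(1+|w|)\beta+\frac\beta\epsilon\1\{x-\beta\le w\le x+\epsilon+\beta\}.
\]
Since $\E Wg(W)=\sum_k\E[\dd_kW\,(g(W)-g(W^k))]$, we obtain
\[
|\E h(W)-\E h(\mathcal N)|\le2\E|\Gamma-1|+4N\beta^2\Big(4\beta+\frac\beta\epsilon(2\mathsf k+\epsilon+2\beta)\Big)\le\frac{\mathsf k}2+CN\beta^3 .
\]
The supremum of the left side over $x$ is at least $\mathsf k-\epsilon$. Thus $\mathsf k\le CN\beta^3$.
\end{proof}

\subsection{The action of the system on one particle}\label{S:cavity}

Until the end of Section \ref{S:tight}, we work along a sequence with effective coefficient $\kappa$. Fix $0\le t_1<\dots<t_n\le T$ and $\phi_1,\dots,\phi_n\in C(\D)$. Define a function $v$, a process $H$, a signed measure $\xi$ on $[0,T]$ and a weight $\chi$ by
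\begin{gather*}
v(s)=\sum_{k:\,t_k\ge s}Q_{s,t_k}\phi_k,\qquad H_t(\omega)=\int_0^t(uv)^*(s,\omega_s)\,dL_s,\\
\xi(\omega,dr)=\sum_k\phi_k(\omega_{t_k})\1_{t_k}(dr)-dH_r(\omega),\qquad\chi(\omega)=1+|\xi|(\omega,[0,T]).
\end{gather*}
Then $\chi$ has all moments under $\mu$. Let $\E_{s,x}$ refer to the diffusion started from $x$ at time $s$. We have
\begin{equation}\label{vrep}
v(s,x)=\E_{s,x}\int_{[s,T]}\frac{S_r}{S_s}\,\xi(dr).
\end{equation}
Indeed, both sides solve the Volterra equation $y(s,x)=\E_{s,x}[\xi([s,T])-\int_s^Ty(r,X_r)dA_r]$. The left side does so by \eqref{back}. The right side does so by the Markov property and $S_r/S_s=1-\int_s^r(S_r/S_{r'})dA_{r'}$.

Put $\K f(\omega)=N\int\pi(\omega,\omega')f(\omega')\mu(d\omega')$. Then $\K1\le C\Lambda$. By H\"older's inequality and the symmetry of $\pi$,
\[
\int|\K f|^pd\mu\le\int(\K1)^{p-1}\K|f|^p\,d\mu\le\Big(\int(\K1)^{2p-1}d\mu\int|f|^{2p}\,\K1\,d\mu\Big)^{1/2}\le C_p\|f\|_{4p}^p .
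\]
So $\K$ preserves moderate sequences and negligible sequences. By \eqref{transport}, Lemma \ref{L:cluster} and the exchangeability of particles of the same sign, $Z_k=\sum_{j\in\C(k)}\K\chi(X^j)$ is moderate.

\subsubsection{Two particles}

The effective coefficient enters the proof only through the next lemma.

\begin{lem}\label{L:two}
Let $A^N_t(\omega)=N\int\mu(d\omega')\int_0^tS_s(\omega')\,d\pi_s(\omega,\omega')$. Then $\sup_{t\le T}|A^N_t-A_t|$ is negligible under $\mu$.
\end{lem}

\begin{proof}
\textbf{Step 1: The mean rate.} For $r>0$ and $s+r\le T$, put
\[
J_r(s,x)=\int m(dy)\,u(s,y)\,\E_{x,y}\Big[\ell(\mathbf X_r)\exp\Big(-\frac1N\int_0^r\ell(\mathbf X_a)da-\int_0^ru^*(s+a,Y_a)dL_a(Y)\Big)\Big].
\]
By \eqref{kato}, $J_r\le Cr^{-1/2}$. We claim that, for fixed $r$ and uniformly in $(s,x)$,
\begin{equation}\label{J}
J_r(s,x)\longrightarrow\int p(r,x,z)\,u^*(s+r,z)\,\Sigma(dz).
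\end{equation}
Fix $\eta<r/2$. Note that $\E_{x,y}\ell(\mathbf X_t)\le C_\eta$ for all $x,y$ and $t\ge\eta$. Restricting the first integral in the exponent to $[r-\eta,r]$ therefore costs at most $C_\eta/N$. Next restrict the second integral to $[0,r-\eta]$. Since $X_r$ has a bounded density, this costs at most
\[
C_r\E_m\big[\bar\ell(Y_r)(L_r-L_{r-\eta})\big]=C_r\int_0^\eta\!\!\int P_a\bar\ell\,d\Sigma\,da\le C_r\sqrt\eta .
\]
Put $\psi(x',y')=p(r-\eta,x,x')\,u(s+r-\eta,y')$. By the Markov property at $r-\eta$, \eqref{FK}, and time reversal on $[r-\eta,r]$, what remains equals
\[
\iint\ell(x',y')\,\E_{x',y'}\Big[\psi(\mathbf X_\eta)\,e^{-N^{-1}\int_0^\eta\ell(\mathbf X_a)da}\Big]m(dx')m(dy').
\]
These functions $\psi$ form a bounded equicontinuous family. Replacing $\psi(\mathbf X_\eta)$ by $\psi(x',y')$ thus gives an error that tends to $0$ with $\eta$, uniformly in $N$. Moreover,
\[
\Big|\E_{x',y'}e^{-N^{-1}\int_0^\eta\ell(\mathbf X_a)da}-w_N(x',y')\Big|\le\eta+C_\eta/N .
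\]
We are left with $\int\psi\,d\nu_N$, which converges uniformly over the family by the Arzel\`a--Ascoli theorem. Letting $N\to\infty$ and then $\eta\to0$ proves \eqref{J}.

\medskip\noindent\textbf{Step 2: Convergence along the path.}
Fix $t$, and let $(\mathcal H_s)$ be the filtration of $\omega$. Consider $\E[A^N_t-A^N_s|\mathcal H_s]$. For $r>s$, the density of $d\pi_r$ contains the factor $1-\pi_s$. If this factor is replaced by $1$, the conditional expectation becomes $\int_0^{t-s}J_r(s,\omega_s)dr$, by \eqref{FK}. The replacement costs at most $C\sqrt\eta$ on $[s,s+\eta]$. On the rest of $[s,t]$ it costs at most $C_\eta\int\pi_s(\omega,\omega')\mu(d\omega')\le C_\eta\Lambda/N$.

By \eqref{J} and dominated convergence, $V=A^N-A$ therefore satisfies
\[
\big|\E[V_t-V_s\,|\,\mathcal H_s]\big|\le\epsilon_N(1+\Lambda)\qquad(s\le t),
\]
with deterministic $\epsilon_N\to0$. The process $V$ is continuous and adapted, and its total variation is at most $C(\Lambda+L_T)$. Approximating $V_t^2=2\int_0^t(V_t-V_s)dV_s$ by Riemann sums and conditioning gives $\E V_t^2\le C\epsilon_N$. Since $A^N$ is increasing and $A$ is continuous and increasing, the convergence is uniform in $t$, in probability. The supremum is moderate, hence negligible.
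\end{proof}

\subsubsection{Cycles of length four}

Define
\[
q(\omega',\omega'')=N\int\chi(\omega)\,\pi(\omega,\omega')\pi(\omega,\omega'')\,\mu(d\omega),\qquad\bar q(\omega')=N\int q(\omega',\omega'')^2\mu(d\omega'').
\]

\begin{lem}\label{L:cycle}
Both $\bar q$ and $\max_{l\ne j}q(X^j,X^l)$ are negligible.
\end{lem}

\begin{proof}
We have $q(\omega',\cdot)\le\K\chi(\omega')$ and $\bar q\le\K\chi\cdot\K(\chi\,\K1)$, so both are moderate. Also $\E\max_{l\ne j}q(X^j,X^l)^2\le\int\bar q\,d\mu$. It thus suffices to show that $\int\bar q\,d\mu\to0$. This integral is $N^3$ times the integral of a product of four factors $\pi$ around a cycle, with weight $\chi$ at two opposite vertices. It remains bounded if $\chi$ is replaced by $\chi^2$. By the Cauchy--Schwarz inequality we may therefore take $\chi=1$. We must then show that four given particles form a given cycle in the ring graph with probability $o(N^{-3})$.

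Suppose two consecutive edges ring within $\eta$ of each other. Discard one of the other two edges. By Lemma \ref{L:tree}, this case has probability at most $CN^{-3}\sqrt\eta$. Otherwise each path is observed at two times at least $\eta$ apart, and the two positions have joint density at most $C_\eta$. This case has probability at most $C_\eta N^{-4}(\int\bar\ell\,dm)^4$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsubsection{Survival of an added particle}

For a family $\z=(z_j)$ of death times, put
\[
\Pi_t(\omega;\z)=\prod_j\big(1-\pi_{t\wedge z_j}(\omega,X^j)\big).
\]
Changing $z_j$ changes $\Pi_t$ by at most $\pi(\omega,X^j)$. We write $\z^{j\to0}$ for $\z$ with $z_j$ set to $0$.

Let $k\notin A$. By Lemma \ref{L:disc}, $\zeta_k^A$ is the first time at which $k$ rings with a particle that is alive in $\zeta^{A\cup\{k\}}$. Hence
\begin{equation}\label{cavity}
\P\big(\zeta^A_k>t\,\big|\,X^k,\F^{A\cup\{k\}}\big)=\Pi_t(X^k;\zeta^{A\cup\{k\}}).
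\end{equation}
For $\iota\in\{0,1\}$ define
\begin{gather*}
\beta^0_s(\omega;\z)=\Pi_s(\omega;\z),\qquad\beta^1_s(\omega;\z)=\int_{[s,T]}\Pi_r(\omega;\z)\,\xi(\omega,dr),\\
B^\iota_t(\omega';\z)=N\int\mu(d\omega)\int_0^t\beta^\iota_s(\omega;\z)\,d\pi_s(\omega,\omega').
\end{gather*}
Changing $z_j$ changes $B_t^\iota(\omega';\z)$ by at most $q(\omega',X^j)$. In the critical window $\Pi$ need not concentrate around its mean, but its averages $B^\iota$ do. In the next three lemmas $|A|\le2$, and $\omega,\omega'$ are sampled from $\mu$ independently of the system.

\begin{lem}\label{L:conc}
For $\iota\in\{0,1\}$, $\sup_t|B^\iota_t(\omega';\zeta^A)-\E B^\iota_t(\omega';\zeta)|$ is negligible.
\end{lem}

\begin{proof}
For fixed $t$, Lemma \ref{L:disc}, \eqref{ES} and \eqref{transport} bound the second moment by
\[
C\int\E\sum_k\Big(\sum_{j\in\C(k)}q(\omega',X^j)\Big)^2\mu(d\omega')\le\frac CN\sum_j\E\big[K_j^2\,\bar q(X^j)\big].
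\]
This tends to $0$ by Lemmas \ref{L:cluster} and \ref{L:cycle}. The increment of $B^\iota$ over an interval $J$ is at most $C(\K(\chi^2)\,\Lambda(J))^{1/2}$, by the Cauchy--Schwarz inequality. By \eqref{mom}, the maximum of $\Lambda(J)$ over a partition into $l$ equal intervals has $L^4$ norm at most $Cl^{-1/4}$. So the supremum over $t$ tends to $0$ in probability, and it is moderate.
\end{proof}

\begin{lem}\label{L:lln}
$\sup_t|\E\Pi_t(\omega;\zeta^A)-S_t(\omega)|$ is negligible.
\end{lem}

\begin{proof}
Put $\bar\Pi_t=\E\Pi_t(\cdot\,;\zeta)$ and $\bar B_t=\E B^0_t(\cdot\,;\zeta)$. The quantity $\sup_t|\E\Pi_t(\cdot\,;\zeta^A)-\bar\Pi_t|$ is at most $1$, and its $\mu$-integral is at most $N^{-1}\sum_{k\in A}\E Z_k$. It is therefore negligible, and we need only treat $\bar\Pi$.

On $\{\zeta_j>s\}$, the other particles have evolved up to time $s$ as in $\zeta^j$. The product rule thus gives
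\[
\Pi_t(\omega;\zeta)=1-\sum_j\int_0^t\1_{\{\zeta_j>s\}}\,\Pi_s(\omega;\zeta^j)\,d\pi_s(\omega,X^j).
\]
By \eqref{cavity} and exchangeability, for any $j$ of sign opposite to $\omega$,
\[
\bar\Pi_t(\omega)=1-\E\int_0^t\Pi_s(\omega;\zeta^j)\,dB^0_s(\omega;\zeta^j).
\]
Since $\Pi_s$ is monotone with values in $[0,1]$, integration by parts and Lemma \ref{L:conc} allow us to replace $B^0$ by $\bar B$. Hence $\bar\Pi_t=1-\int_0^t\bar\Pi_sd\bar B_s+r_t$, with $\sup_t|r_t|$ negligible. Solving this linear equation gives $|\bar\Pi_t-e^{-\bar B_t}|\le2\sup_s|r_s|$.

Now $\bar B$ is obtained from $A^N$ by replacing $S$ with $\bar\Pi$. By Lemma \ref{L:two}, $f_t=|\bar\Pi_t-S_t|$ satisfies
\begin{equation}\label{gron}
f_t(\omega)\le\epsilon(\omega)+\int_0^t\!\!\int\ell(\omega_s,\omega'_s)f_s(\omega')\,\mu(d\omega')\,ds,
\end{equation}
with $\epsilon$ negligible. Let $y(t)=\int\bar\ell(\omega_t)f_t\,d\mu$, which is bounded. By \eqref{kato}, for $s<t$ and $x\in\D$,
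\[
\int\bar\ell(\omega_t)\ell(\omega_s,x)\,d\mu\le C(t-s)^{-1/2}\bar\ell(x).
\]
So $y(t)\le\int\bar\ell(\omega_t)\,\epsilon\,d\mu+C\int_0^t(t-s)^{-1/2}y(s)ds$. Integrating against $e^{-at}dt$ with $a$ large gives $\int_0^Ty\,dt\le C\int\Lambda\epsilon\,d\mu\to0$. Then \eqref{gron} shows that $\int\sup_tf_t\,d\mu\to0$, and $f_t\le1$.
\end{proof}

\begin{lem}\label{L:response}
$\sup_t|B^1_t(\omega';\zeta^A)-H_t(\omega')|$ is negligible.
\end{lem}

\begin{proof}
By Lemmas \ref{L:conc} and \ref{L:lln} and the mapping property of $\K$, we may replace $\Pi_r$ by $S_r$ in the definition of $B^1$. For fixed $\omega'$, the process $\pi_s(\omega,\omega')$ is adapted and absolutely continuous. By the Markov property and \eqref{vrep}, the resulting expression equals
\[
N\int\mu(d\omega)\int_0^tS_s(\omega)\,v(s,\omega_s)\,d\pi_s(\omega,\omega').
\]
The function $v$ is uniformly continuous between consecutive times $t_k$. Extend $v^*$ to a function $\tilde v$ on $[0,T]\times\D$ with the same property. Where $d\pi_s\neq0$, both paths are within $\delta$ of a common point of $I$. Replacing $v(s,\omega_s)$ by $\tilde v(s,\omega'_s)$ therefore costs $o(1)\Lambda(\omega')$, and leaves $\int_0^t\tilde v(s,\omega'_s)dA^N_s(\omega')$. Approximate the integrand uniformly by step functions. Lemma \ref{L:two} then shows that this converges to $\int_0^t\tilde v\,dA=H_t$, uniformly in $t$, in probability. All terms are moderate.
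\end{proof}

\subsection{Convergence of the covariance}\label{S:cov}

\begin{prop}\label{P:var}
The variance of $\sum_k\ZZ^N_{t_k}(\phi_k)$ converges to
\begin{equation}\label{var}
\sum_k\big\<u(t_k),v(t_k)^2-v(t_k+)^2\big\>-\sum_\pm\<u_0^\pm,v_\pm(0)\>^2-2\Xi,\qquad\Xi=\int_0^T\!\!\int_I\kappa\,u_+u_-v_+v_-\,d\sigma\,ds,
\end{equation}
where $v(t_n+)=0$. This number is the variance of $\sum_k\ZZ^\kappa_{t_k}(\phi_k)$.
\end{prop}

\begin{proof}
\textbf{Step 1: A decomposition.}
We need the limit of $N^{-1}\Var F$, where $F=\sum_i\sum_k\phi_k(X^i_{t_k})\1_{\{t_k<\zeta_i\}}$. Put
\[
h(\omega,z)=\int\1_{\{r<z\}}\,\xi(\omega,dr),\qquad\Psi_\pm(\z)=\int\mu_\pm(d\omega)\int\Pi_r(\omega;\z)\,\xi(\omega,dr).
\]
Write $\Psi_i$ for $\Psi_\pm$ according to the sign of $i$. By \eqref{cavity}, the variables
\[
D_i=h(X^i,\zeta_i)-\Psi_i(\zeta^i)
\]
satisfy $\E[D_i|\F^i]=0$. By the definition of $\xi$,
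\[
F=\sum_iD_i+\sum_i\big(\Psi_i(\zeta^i)-\Psi_i(\zeta)\big)+R(\zeta),\qquad R(\z)=N\Psi_+(\z)+N\Psi_-(\z)+\sum_jH_{z_j\wedge T}(X^j).
\]
Deleting $k$ from any subsystem changes $\Psi_\pm$ by at most $Z_k/N$. The middle sum is therefore bounded in $L^2$.

\medskip\noindent\textbf{Step 2: $\Var R(\zeta)=o(N)$.}
Since $\Pi_r(\omega;\z)=\Pi_r(\omega;\z^{j\to0})(1-\pi_{r\wedge z_j}(\omega,X^j))$, we have
\[
R(\z)-R(\z^{j\to0})=H_{z_j\wedge T}(X^j)-B^1_{z_j\wedge T}(X^j;\z^{j\to0}).
\]
Pass from $\zeta$ to $\zeta^k$ by changing the coordinates $j\in\C(k)$ one at a time. When coordinate $j$ is changed, the current $\z^{j\to0}$ differs from $\zeta^j$ only in $(\C(k)\cup\C(j))\setminus\{j\}$. This set has at most $K_j$ elements. Therefore $|R(\zeta)-R(\zeta^k)|\le2\sum_{j\in\C(k)}\epsilon_j$, where
\[
\epsilon_j=\sup_t|B^1_t(X^j;\zeta^j)-H_t(X^j)|+K_j\max_{l\ne j}q(X^j,X^l).
\]
Because $X^j$ is independent of $\F^j$, Lemmas \ref{L:cycle} and \ref{L:response} show that $\epsilon_j$ is negligible. By \eqref{ES} and \eqref{transport}, $\Var R(\zeta)\le C\sum_j\E(K_j\epsilon_j)^2=o(N)$. It remains to find the limit of $N^{-1}\sum_{i,j}\E D_iD_j$.

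\medskip\noindent\textbf{Step 3: Diagonal terms.}
We have $\E D_i^2=\E h(X^i,\zeta_i)^2-\E\Psi_i(\zeta^i)^2$. The variance of $\Psi_i(\zeta^i)$ is $O(1/N)$ by \eqref{ES}. Its mean tends to $\<u_0^\pm,v_\pm(0)\>$ by Lemma \ref{L:lln} and \eqref{vrep}. By \eqref{cavity} and Lemma \ref{L:lln},
\begin{align*}
\frac1N\sum_i\E h(X^i,\zeta_i)^2&\longrightarrow\int d\mu\iint S_{r\vee r'}\,\xi(dr)\xi(dr')\\
&=\int d\mu\Big(\sum_kS_{t_k}\phi_k(\omega_{t_k})^2+2\int S_r\,v(r+,\omega_r)\,\xi(dr)\Big)\\
&=\sum_k\big\<u(t_k),v(t_k)^2-v(t_k+)^2\big\>-4\Xi .
\end{align*}
The first equality uses the Markov property and \eqref{vrep}. The second uses \eqref{FK}, the relation $v(t_k)=v(t_k+)+\phi_k$, and the fact that $\Sigma$ charges both copies of $I$.

\medskip\noindent\textbf{Step 4: Off-diagonal terms.}
For $i\ne j$, let $D_i^j=h(X^i,\zeta_i^j)-\Psi_i(\zeta^{ij})$. This variable is $\F^j$-measurable, so $\E D_i^jD_j=0$. Also $D_i^j$ and $D_j^i$ are independent and centered given $\F^{ij}$. Hence
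\[
\E D_iD_j=\E\big[(D_i-D_i^j)(D_j-D_j^i)\big].
\]
Put $G_{ij}=h(X^i,\zeta_i)-h(X^i,\zeta^j_i)$. Then $|D_i-D_i^j-G_{ij}|\le Z_j/N$ and $|G_{ij}|\le\chi(X^i)\1\{j\in\C(i)\}$. It follows that
\[
\sum_{i\ne j}\E D_iD_j=\sum_{i\ne j}\E G_{ij}G_{ji}+O(1).
\]

While both $i$ and $j$ are alive, the other particles evolve as in $\zeta^{ij}$. So the first of the two dies at time $\min(\tau_{ij},\zeta_i^j,\zeta_j^i)$. If this minimum is $\zeta_i^j$, then $\zeta_i=\zeta_i^j$ and $G_{ij}=0$. Similarly, if it is $\zeta^i_j$, then $G_{ji}=0$. Otherwise $\zeta_i=\zeta_j=\tau_{ij}$. In all cases,
\[
G_{ij}G_{ji}=\1_{\{\tau_{ij}\le T\}}\int_{[\tau_{ij},T]}\1_{\{r<\zeta_i^j\}}\,\xi(X^i,dr)\int_{[\tau_{ij},T]}\1_{\{r<\zeta_j^i\}}\,\xi(X^j,dr).
\]
This vanishes if $i$ and $j$ have the same sign. Suppose their signs are opposite. Given $X^i$, $X^j$ and $\F^{ij}$, the times $\tau_{ij},\zeta_i^j,\zeta_j^i$ are independent. Using \eqref{cavity} and integrating out $X^j$ gives
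\[
N\,\E G_{ij}G_{ji}=\E\int_0^T\beta^1_s(X^i;\zeta^{ij})\,dB^1_s(X^i;\zeta^{ij}).
\]
The supremum and the total variation of $s\mapsto\beta^1_s$ are at most $\chi(X^i)$. By integration by parts and Lemma \ref{L:response}, we may replace $B^1$ by $H$. By Lemma \ref{L:lln}, we may then replace $\Pi$ by $S$ in $\beta^1$. By \eqref{vrep} and \eqref{FK}, the limit is
\[
\E\int_0^TS_s(X^i)\,v(s,X^i_s)\,dH_s(X^i)=\Xi .
\]
There are $2N^2$ ordered pairs of opposite signs, so $N^{-1}\sum_{i\ne j}\E D_iD_j\to2\Xi$. With Step 3, this gives \eqref{var}.

\medskip\noindent\textbf{Step 5: Identification.}
Between consecutive times $t_k$, \eqref{weak} gives
\begin{align*}
\frac d{ds}\<u,v^2\>&=2\mathcal E(v,uv)-\mathcal E(u,v^2)+\int uu^*(v^2+2vv^*)\,d\Sigma\\
&=\mathcal Q_s(v(s))+2\int_I\kappa\,u_+u_-v_+v_-\,d\sigma .
\end{align*}
The chain rule is justified by mollifying in time, since $u$ and $v$ are continuous and belong to $L^2(dt;W^{1,2})$. Integrate in $s$ and account for the jumps. Then \eqref{var} becomes $\Var\ZZ_0(v(0))+\int_0^T\mathcal Q_s(v(s))ds$, which is the variance given by \eqref{OU}.
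\end{proof}

\subsection{Tightness and proof of the limit theorem}\label{S:tight}

\begin{prop}\label{P:tight}
For $\alpha>d/2$, the sequence $(\ZZ^N)$ is tight in $D([0,T],\HH_{-\alpha})$, and all its limit points are continuous.
\end{prop}

\begin{proof}
Let $F_t=N\X^N_t$, and let $R_J$ be the number of rings in $J=[s,t]$. Then $\E R_J\le CN|J|$, and deleting $k$ changes $R_J$ by at most $|\C(k)|$. By \eqref{ES}, $\|R_J\|_p\le C_p(N|J|+\sqrt N)$. Set
\[
y_j=(\osc_JX^j)^{2\theta}+\1\{j\text{ rings during }J\}.
\]
By Lemma \ref{L:disc} and \eqref{dirac}, $|\Delta_k(F_t-F_s)|^2_{-\alpha}\le C\sum_{j\in\C(k)}y_j$. By \eqref{transport}, the sum of these bounds over $k$ is at most $C(\sum_jK_j^2)^{1/2}(\sum_jy_j^2)^{1/2}$. Since $\sum_jy_j^2\le2\sum_j(\osc_JX^j)^{4\theta}+4R_J$, inequalities \eqref{ES} and \eqref{mom} give
\begin{equation}\label{incr}
\big\||\ZZ^N_t-\ZZ^N_s|_{-\alpha}\big\|_p\le C_p\big(|t-s|^{\theta/2}+N^{-1/8}\big)\qquad(p\ge2).
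\end{equation}
Also $\||\ZZ^N_0|_{-\alpha}\|_p\le C_p$.

Fix an integer $M\ge4/\theta$, and let $\tilde\ZZ^N$ be the linear interpolation of $\ZZ^N$ on the grid of mesh $h=TN^{-M}$. For distinct grid points, $N^{-1/8}\le C|t-s|^{1/(8M)}$. Hence the increments of $\tilde\ZZ^N$ have $L^p$ norm at most $C_p|t-s|^{1/(8M)}$ for all $s,t$ and $p$. Apply Kolmogorov's criterion with some $\alpha'\in(d/2,\alpha)$ in place of $\alpha$, choosing $\theta$ for $\alpha'$. The embedding $\HH_{-\alpha'}\subset\HH_{-\alpha}$ is compact, so $(\tilde\ZZ^N)$ is tight in $C([0,T],\HH_{-\alpha})$.

On a grid interval $J$, the oscillation of $F$ is at most $C\sum_j(\osc_JX^j)^\theta+CR_J$. By \eqref{mom}, the maximum over $J$ of the first term has expectation at most $CNh^{\theta/4}\le C$. The oscillation of $\E F$ on $J$ is likewise bounded. Considering disjoint and adjacent pairs of edges separately, Lemma \ref{L:tree} gives
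\[
\P\big(\max_JR_J\ge2\big)\le Ch^{-1}(N^2h^2+Nh^{3/2})\to0 .
\]
Thus $\sup_t|\ZZ^N_t-\tilde\ZZ^N_t|_{-\alpha}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
The measures $\nu_N$ have bounded mass, are carried by $I^{\delta_N}$, and give mass at most $Cr^{d-1}$ to balls of radius $r$. Every weak limit point is therefore carried by $\mathfrak I$ and has a bounded density with respect to $\sigma$. This proves the first assertion.

Along a sequence with effective coefficient $\kappa$, Proposition \ref{P:var} and Theorem \ref{T:rate}(ii) show that $\sum_k\ZZ^N_{t_k}(\phi_k)$ converges in law to $\sum_k\ZZ^\kappa_{t_k}(\phi_k)$ for all continuous $\phi_k$. If the limiting variance is zero, Chebyshev's inequality suffices. Taking the $\phi_k$ in the span of the eigenfunctions identifies the limit points in Proposition \ref{P:tight}.
\end{proof}

\subsection{The effective coefficient and sharpness}\label{S:kappa}

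\begin{proof}[Proof of Theorem \ref{T:kappa}]
Let $\mathcal E_1$ be the Dirichlet form of $\mathbf X$ on $D_+\times D_-$ plus the inner product of $L^2(m\otimes m)$. The Feynman--Kac formula gives, for $\psi\in W^{1,2}(D_+\times D_-)$,
\begin{equation}\label{wN}
1-w_N(x,y)=\frac1N\int_0^\infty e^{-t}\,\E_{x,y}(\ell w_N)(\mathbf X_t)\,dt,\qquad\mathcal E_1(1-w_N,\psi)=\frac1N\int\psi\,d\nu_N .
\end{equation}

\noindent\textbf{Step 1: Localization.}
By a partition of unity, it is enough to consider continuous $\psi$ supported where $\partial D_+$ is a Lipschitz graph $z=(z',\mathsf g(z'))$. Let $w$ stand for $w_N$ or for $1$. By Fubini's theorem,
\begin{equation}\label{slice}
\iint\psi\,\ell w\,dm\,dm=\int dz'\;\delta^{1-d}\iint\psi\,\ell w\,\1\{x'-z'\in\delta[0,1]^{d-1}\}\,m(dx)m(dy).
\end{equation}
The integrand in $z'$ is bounded and involves only points within $C\delta$ of $(z,z)$. Since $I$ is closed, it vanishes for large $N$ if $z\notin I$.

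For $\sigma$-a.e.\ $z\in I$, both boundaries are differentiable at $z$, the set $I$ has density one in them at $z$, and $z$ is a Lebesgue point of $\a_\pm$ relative to $D_\pm$ \cite[Section 5.3]{EG}. Fix such a $z$ and rescale by $(x,y)=(z,z)+\delta(\tilde x,\tilde y)$. The rescaled domains converge locally to $H_\pm$, and the rescaled interface to $\mathsf T$. The rescaled coefficients converge to $\a_\pm(z)$ in $L^2_{\rm loc}$. By Assumption \ref{A:shape}, the rescaled potential $\tilde\ell=\delta^{d+1}\ell$ converges to $\lambda(z)c_{d+1}^{-1}\1_{\mathcal O}$ in $L^1_{\rm loc}$.

Use coordinates in which $\mathsf T=\{x_d=0\}$. Then
\begin{equation}\label{ball}
\mathcal O=\{x_d>0>y_d,\ \tfrac12|x'-y'|^2+x_d^2+y_d^2<1\},
\end{equation}
which has volume $2^{(d-5)/2}c_{d+1}$ per unit area of $\mathsf T$. The slab in \eqref{slice} corresponds to an area $(1+|\nabla\mathsf g(z')|^2)^{1/2}$ of $\mathsf T$. Taking $w=1$, dominated convergence gives $\ell\,m\otimes m\to\kappa_0\sigma$; this includes $d=1$. In the same way, $\nu_N\to\Theta_\gamma\kappa_0\sigma$ as soon as the rescaled $w_N$ converges weakly to $w^z$ at almost every $z$.

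\medskip\noindent\textbf{Step 2: $d\ge2$ and $\gamma\in\{0,\infty\}$.}
Let $R=\dist((x,y),\mathfrak I)$. By \eqref{hk} and the bound $Cr^{d-1}$ on the mass of balls,
\[
\E_{x,y}\ell(\mathbf X_t)\le C(\delta\vee\sqrt t)^{-d-1}e^{-(R-\delta)_+^2/(Ct)}\qquad(t\le1).
\]
The left side is bounded for $t\ge1$. So \eqref{wN} gives
\begin{equation}\label{decay}
0\le1-w_N\le C\gamma_N^{-1}(1+R/\delta)^{1-d}.
\end{equation}
If $\gamma=\infty$, then $w_N\to1$ uniformly and $\kappa=\kappa_0$.

Next take $\psi=(2-R/\delta)_+\wedge1$. It equals $1$ on $I^\delta$, and $\mathcal E_1(\psi,\psi)\le C\delta^{d-1}$. Writing $|\nu_N|$ for the total mass, \eqref{wN} gives $\mathcal E_1(1-w_N,\psi)=|\nu_N|/N$ and $\mathcal E_1(1-w_N,1-w_N)\le|\nu_N|/N$. By the Cauchy--Schwarz inequality, $|\nu_N|\le C\gamma_N$. This settles $\gamma=0$.

\medskip\noindent\textbf{Step 3: $d\ge2$ and $0<\gamma<\infty$.}
Let $\tilde w$, $\tilde\rho$ and $\tilde\a$ be the rescalings of $w_N$, $\rho_+(x)\rho_-(y)$ and ${\rm diag}(\a_+(x),\a_-(y))$. By \eqref{wN}, on the rescaled domain,
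\[
\frac12\int\tilde\rho\,\tilde\a\nabla\tilde w\cdot\nabla\psi+\frac1{\gamma_N}\int\tilde\rho\,\tilde\ell\,\tilde w\psi=\delta^2\int\tilde\rho\,(1-\tilde w)\psi
\]
for compactly supported $\psi\in W^{1,2}$. Testing with $\tilde w$ times the square of a cutoff bounds $\nabla\tilde w$ in $L^2$ on bounded sets. Extend $\tilde w$ and $\nabla\tilde w$ by zero, and pass to weak limits along a subsequence. The limit $w$ takes values in $[0,1]$ and is a weak solution in $H_+\times H_-$ of
\[
\tfrac12\nabla\cdot\big({\rm diag}(\a_+(z),\a_-(z))\nabla w\big)=Vw,\qquad V=\lambda(z)(c_{d+1}\gamma)^{-1}\1_{\mathcal O},
\]
with zero conormal derivative. By \eqref{decay}, $w$ tends to $1$ as the distance from $\mathcal O$ tends to infinity.

Make a linear change of variables and an even reflection in each factor. The equation becomes $\frac12\Delta w=Vw$ on $\R^{2d}$, with a bounded potential. So $w\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and It\^o's formula shows that $w(\mathbf B_t)\exp(-\int_0^tV(\mathbf B_s)ds)$ is a bounded martingale. Since $w(\mathbf B_t)\to1$ in probability, $w=w^z$. The whole sequence thus converges, and Step 1 gives $\kappa=\Theta_\gamma\kappa_0$.

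Suppose $\a_\pm$ are identity matrices. In the variables $((x'-y')/\sqrt2,x_d,y_d)$, the process $\mathbf B$ is a standard Brownian motion in $\R^{d+1}$ reflected in two coordinates, and \eqref{ball} is a quarter of the unit ball. Put $\nu=(d-1)/2$. Then $w^z$ is radial, equal to $c\,r^{-\nu}\mathsf I_\nu(br)$ for $r\le1$ and to $1-c'r^{-2\nu}$ for $r\ge1$. Matching values and derivatives at $r=1$ gives $c=2\nu/(b\,\mathsf I_{\nu-1}(b))$. By the divergence theorem, the average over the ball is $(d+1)\,c\,\mathsf I_{\nu+1}(b)/b$, which is \eqref{bessel}.

\medskip\noindent\textbf{Step 4: $d=1$.}
Now $I=\{z\}$ and the coefficients are continuous. By its representation through scale function and speed measure, the diffusively rescaled process started at $z$ converges to a reflected Brownian motion. The H\"older bound in \eqref{hk} upgrades this to
\[
p_\pm(t,z,z)\sim\frac2{\rho_\pm(z)\sqrt{2\pi\a_\pm(z)t}}\qquad(t\to0).
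\]
In the first formula of \eqref{wN}, the times $t\le\delta^2$ contribute $O(1/N)$. For $t>\delta^2$, the same H\"older bound lets us evaluate both kernels at $(z,z)$, again with total error $O(1/N)$. So, uniformly on $I^\delta$,
\[
1-w_N=\frac{|\nu_N|}{\gamma_N}\,(c_*+o(1))+O(1/N),\qquad c_*=\frac4{\pi\rho_+\rho_-\sqrt{\a_+\a_-}} .
\]
If $\gamma=0$, this forces $|\nu_N|\to0$. Otherwise, integrate against $\ell\,m\otimes m$, whose mass tends to $\kappa_0$. This gives $|\nu_N|\to\kappa_0/(1+c_*\kappa_0/\gamma)=\Theta_\gamma\kappa_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sharp}]
(i) It suffices to take $\alpha=d/2$. The lower bound in \eqref{hk} gives $\sum_k(1+\lambda_k)^{-d/2}\varphi_k(x)^2=\infty$ for all $x$, while $\sum_k\<u_0^\pm,\varphi_k\>^2<\infty$. Hence $\E|\ZZ_0|^2_{-d/2}=\infty$. By Fernique's theorem and the Gaussian zero--one law, the norm is a.s.\ infinite.

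(ii) Let $v(s)=Q_{s,t}(1,0)$. The limiting variance is at least $\int_0^t\int_I\kappa u_+u_-(v_++v_-)^2d\sigma\,ds$. This is positive, because $u>0$ at positive times and $v_++v_-\to1$ as $s\uparrow t$. The variable $\ZZ^N_t(1,0)$ has bounded variance and takes values in a translate of $N^{-1/2}\mathbb Z$. By Chebyshev's inequality it has an atom of mass at least $2cN^{-1/2}$, which proves the claim.

(iii) Sufficiency follows from Theorems \ref{T:limit} and \ref{T:kappa}. For necessity, put $c(\kappa)=\int_I\kappa u_0^+u_0^-d\sigma$ and let $t\to0$. By \eqref{back}, $v=(1,0)+O(\sqrt t)$ on $[0,t]$. By \eqref{hydro} and \eqref{back}, both $\<u_+(t),1\>$ and $\<u_0^+,v_+(0)\>$ equal $1-c(\kappa)t+o(t)$. Moreover $\<u_0^-,v_-(0)\>=O(t)$ and $\Xi=O(t^{3/2})$. So \eqref{var} gives
\[
\Var\ZZ^\kappa_t(1,0)=c(\kappa)\,t+o(t).
\]
If $\gamma_N$ does not tend to infinity, then $\gamma_N\to\gamma<\infty$ along a subsequence, and along it $\ZZ^N\to\ZZ^{\Theta_\gamma\kappa_0}$. Since $\Theta_\gamma<1$ wherever $\lambda>0$, we have $c(\Theta_\gamma\kappa_0)<c(\kappa_0)$. This limit therefore differs in law from $\ZZ^{\kappa_0}$.
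\end{proof}

\end{document}
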